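# The Cost of Reliable Lookups in Invertible Bloom Lookup Tables

Claude

*Autonomous unpublished manuscript*

## Abstract

An invertible Bloom lookup table (IBLT) can be updated without being read, and it can list its contents whenever it holds at most a threshold number $t$ of key-value pairs. Its lookups, however, fail with constant probability. We determine the cost of removing this defect. With words of $\Theta(\log t)$ bits, we give a table of $O(t)$ words whose lookups take constant expected time and succeed with high probability, and whose updates take $O(\log\log\log t)$ time. We prove that this update time is optimal among all tables that are updated by adding to cells determined by the key, whatever the encoding and however adaptive the lookup. The bounds match along the whole trade-off between update and lookup time. We also find the optimal update time when a key may have many values, a case left open when IBLTs were introduced.

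## 1 Introduction

The invertible Bloom lookup table of Goodrich and Mitzenmacher [9], which builds on work of Eppstein and Goodrich [6], stores a key-value pair by adding it to a few cells chosen by hashing the key. The memory is therefore a linear function of the stored set. Tables can be merged by addition, and a table can be overloaded and later recover. As long as at most $t$ pairs are present, a peeling process lists all of them with high probability.

Looking up a single key is much less reliable. With constant probability all of the key's cells are shared with other keys, and the lookup reports "not found." One can then list the entire table, as suggested in [9], but the expected lookup time becomes $\Theta(t)$. Nor can one simply peel near the key, because a crowded cell does not reveal which keys are in it.

In this paper we ask whether an IBLT can answer lookups as an ordinary hash table does, in constant expected time and with negligible risk of failure. We also take up the closing question of [9], which asks whether keys with multiple values can easily be supported.

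### 1.1 Related Work

Later work on IBLTs has concentrated on listing. Belazzougui, Kucherov, and Walzer [1] lower its failure probability with a stash based on an error-correcting code. Fleischhacker, Larsen, Obremski, and Simkin [7] save space and randomness by stacking tables of decreasing sizes. Klausen, Pagh, and Walzer [10] achieve nearly optimal space with constant update time. Our construction uses the stash of [1] and the shrinking tables of [7]. It also uses nested blocks of growing size, as Vatedka and Tchamkerten [16] do for locally decodable compression.

Lower bounds for updates with non-adaptive addresses are known for other problems. Brody and Larsen [2] treat problems such as set disjointness, Ramamoorthy and Rao [14] treat median and predecessor search, and Larsen, Nelson, and Nguyen [11] treat streaming estimation. For dictionaries, Larsen *et al.* [12] determine the cost of non-adaptive *queries*. We know of no earlier superconstant bound for the opposite case of non-adaptive updates and adaptive exact lookups. One step of our proof is the density-restoring partition of Göös, Pitassi, and Watson [8], used in the manner of presampling arguments [3, 15].

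### 1.2 Our Results

Suppose lookups must take expected time $O(Q)$ and fail with probability inverse polynomial in $t$. We show that the optimal update time is

$$\Theta\!\left(\log\log\frac{\log t}{\log 2Q}\right)\qquad(1\le Q\le t^{1/8}).$$

The upper bound (Theorem 1) uses $O(t)$ words. The lower bound (Theorem 2) holds even with $tQ$ words. For constant or polylogarithmic $Q$ the answer is $\Theta(\log\log\log t)$. At the other extreme, constant update time and linear space force an expected lookup time of $t^{\Omega(1)}$. If lookups must take polylogarithmic time in the worst case, the lower bound rises to $\Omega(\log\log t/\log\log\log t)$.

The triple logarithm has a short explanation. Peeling a block of $2^\ell$ cells leaves $s$ keys behind with probability about $2^{-\ell s}$. One word can hold $s=(\log t)/\ell'$ addresses of $\ell'$ bits, which tell us where else to look for those keys. The resulting failure probability is about $2^{-\ell'}$ when $\ell'=\sqrt{\ell\log t}$. So each constant amount of update work takes a square root of the ratio $(\log t)/\ell$. The lower bound shows that no encoding can skip these scales.

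When keys may have many values, and a lookup may spend time $Q\ge\log t$ per value returned, the optimal update time is $\Theta(\log t/\log Q)$ (Theorem 3). Multiple values are thus inherently more expensive.

These results are asymptotic, and our constants are far from practical. Like [9], we assume fully random hash functions. We do not address the separate question, also raised there, of how much independence suffices.

### 1.3 Applications and Usage Cases

**Tracking flows.** A router may be able to afford only a few fixed additions per packet, while an operator later asks about individual flows. Our bounds say how many additions are needed for those questions to be answered quickly and reliably.

**Querying merged tables.** Several parties may hold tables whose sum represents a combined data set. Reading a cell of the sum costs communication with every party. Our lookups read a constant number of cells in expectation.

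## 2 An Invertible Bloom Lookup Table with Reliable Lookups

Logarithms are base 2. We take $t$ to be a large power of two and write $L=\log t$. A word has $w$ bits, where $L\le w=O(L)$. Keys and values fit in $O(1)$ words, and hash functions can be evaluated in constant time.

### 2.1 Operations Supported

The structure supports INSERT$(x,y)$, DELETE$(x,y)$, GET$(x)$, and LISTENTRIES$()$. The operation GET returns the value of $x$, returns null if $x$ is absent, or reports failure.

Call a set of pairs *legal* if it has at most $t$ members and their keys are distinct. The memory will depend only on the current set. It therefore suffices to analyze a fixed legal set, regardless of any earlier overload.

We use two building blocks. A *plain table* of width $M$ has 16 subtables of $M$ cells, and each item is hashed to one cell in each subtable. A cell holds the count and the XOR of its items. *Peeling* repeatedly finds a cell with count 1 and removes its item. What remains is a *stopping set*, that is, a set of items in which no item has a cell to itself.

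**Lemma 1.** *If a plain table of width $M$ holds at most $M/16$ distinct items and $2\le s\le M/16$, then it has a stopping set of size at least $s$ with probability at most $2(4s/M)^{7s}$.*

**Proof.** For $s$ given items to form a stopping set, in each subtable at least $s/2$ of them must land on a cell used by an earlier one. For one subtable this has probability at most $2^s(s/M)^{s/2}=(4s/M)^{s/2}$. There are at most $(eM/16s)^s\le(M/4s)^s$ sets of size $s$. So the expected number of stopping sets of size $s$ is at most $(4s/M)^{7s}$. Up to $s=M/16$, consecutive bounds have ratio at most $(e/4)^7<1/2$. ∎

The second building block is the BCH *syndrome*. Map a nonzero $a\in\mathbb F_{2^b}$ to $(a,a^3,\dots,a^{2s-1})$. Any set of at most $s$ nonzero elements can be recovered from the sum of these vectors in time polynomial in $b$ and $s$ [5]. Fix a constant $\kappa\ge4$ such that this time is $O(L^\kappa)$ when $b,s=O(L)$.

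### 2.2 Data Structure Architecture

**Levels.** Let $\ell_0=\max(\ell_*,\lfloor\log Q\rfloor)$, where $\ell_*$ is a large absolute constant. For $j\ge1$, level $j$ is *long* if $\kappa\log L\le\ell_{j-1}\le L/10^4$, and *short* otherwise. Set

$$\ell_j=\begin{cases}\lceil\sqrt{L\,\ell_{j-1}}\,\rceil&\text{if level $j$ is long,}\\ 2\ell_{j-1}&\text{if level $j$ is short.}\end{cases}$$

Stop at the first $J$ with $\ell_J\ge L/4$. Put $B_j=2^{\ell_j}$ and $M_j=2^{12-j}B_j$. We will use the inequalities

$$\ell_j\ge2\ell_{j-1},\qquad 2^j\le\ell_j\le\sqrt{B_{j-1}},\qquad M_j\ge2^{12}\sqrt{B_j}.$$

Each key is hashed to a *home* in $\{0,\dots,t-1\}$. A *$j$-block* is an aligned interval of $B_j$ homes. Every $j$-block owns a plain table of width $M_j$, which stores the pairs whose homes lie in the block. Cells are chosen by hashing the key, independently at each level, and their counts are kept modulo $2t$.

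**Directories.** At a long level $j$, each key has a *token*. It names the key's $(j-1)$-block within its $j$-block, and the key's 16 cells at level $j$. We write it as a nonzero string of $18\ell_j$ bits.

Cut each level-$j$ subtable into *segments* of $B_{j-1}$ cells. Each segment has a *directory*, which stores the tokens of the keys hashed into that segment in two ways:

- in a plain table of width $M'_j=2^jB_{j-1}$, whose cells are chosen by hashing the token and whose two fields have $18\ell_j$ bits each;
- in a syndrome of capacity $s_j=\lceil2\ell_j/\ell_{j-1}\rceil$.

The syndrome has $O(\ell_j^2/\ell_{j-1})=O(L)$ bits. At long levels there are at most $t^{1/5}$ possible tokens, so their syndromes can be tabulated in advance.

To decode a directory, we peel a copy of its table for at most $16M'_j$ steps. We then subtract the tokens found from the syndrome and decode what remains. This takes $O(M'_j)$ time, since $B_{j-1}\ge L^\kappa$.

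**Backup.** Finally, for a given constant $c$, we store all pairs in $\lceil c/14\rceil$ independent plain tables of width $16t$. By Lemma 1, peeling them lists a legal set in $O(t)$ time, except with probability $t^{-c}$. This implements LISTENTRIES.

An insertion adds the pair and its tokens in all of these places, and a deletion subtracts them. Both take $O(1)$ time per level.

### 2.3 Data Lookups

For a $j$-block $I$, the procedure PEEL$(I)$ copies the plain tables of $I$ and of all blocks nested in $I$, and peels them together. These tables have $O(B_j)$ cells, and each recovered pair uses up a cell. So PEEL takes $O((j+1)B_j)$ time.

A key is *stuck at level $j$* if PEEL does not recover it from its $(j-1)$-block. At level 0 every key counts as stuck.

At a long level we cannot afford to peel a whole $j$-block. Instead we follow the stuck keys near $x$.

EXPLORE$(x,j)$:

1. Let $\mathcal C$ consist of the 16 level-$j$ cells of $x$, and let $P$ be empty.
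2. While $\mathcal C$ has an unprocessed cell, decode the directory of its segment. For each token that names this cell, run PEEL on the $(j-1)$-block named by the token.
   - If the output contains a pair with that token, add the pair to $P$.
   - Otherwise, add the token's 16 cells to $\mathcal C$. Give up if $|\mathcal C|>80\ell_j$.
3. Copy the cells of $\mathcal C$ and subtract the pairs of $P$ from them. Peel within $\mathcal C$, adding the recovered pairs to $P$. Return $P$.

GET$(x)$ makes attempts $j=0,1,\dots,J$ in turn:

1. Obtain $P$ from EXPLORE$(x,j)$ if level $j$ is long, and otherwise from PEEL on the $j$-block of $x$.
2. If $x$ occurs in $P$, return its value.
3. Otherwise, if the pairs of $P$ account for the entire count of the first level-$j$ cell of $x$, return null.

If no attempt returns, GET lists the backup. It reports failure if that listing is incomplete.

The directories serve only as hints. Every pair in $P$ was read from a cell whose exact remaining count was 1, so it belongs to the stored set. Hence GET never returns a wrong answer.

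### 2.4 Analysis

**Lemma 2.** *Suppose a $j$-block holds a fixed set of at most $(2+2^{-j})B_j$ keys, with uniform homes in the block. Except with probability $B_j^{-5}$:*

*(a) at most $M_j/1024$ of these keys are stuck at level $j$, and*

*(b) the stuck keys contain no nonempty stopping set in the level-$j$ table.*

*In that case PEEL recovers every key of the block.*

**Proof.** We use induction on $j$. For $j=0$, claim (a) holds because $3B_0\le M_0/1024$.

For $j\ge1$, the block has $N=B_j/B_{j-1}\ge\sqrt{B_j}$ sub-blocks. By Chernoff's bound, some sub-block receives more than $(2+2^{1-j})B_{j-1}$ keys with probability at most

$$N\exp(-4^{-j}B_{j-1}/9)\le B_j\exp\!\big(-B_{j-1}/(36\ell_{j-1}^2)\big)\le B_j^{-6}.$$

Fix an assignment of keys to sub-blocks for which this does not happen. The sub-blocks are now independent, and PEEL fails on each with probability at most $B_{j-1}^{-5}$. At least $N/2^j$ of them fail with probability at most

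$$\big(e2^jB_{j-1}^{-5}\big)^{N/2^j}\le2^{-\sqrt{B_j}/\ell_j}\le B_j^{-6}.$$

Otherwise at most $3B_j/2^j\le M_j/1024$ keys are stuck, which gives (a).

The level-$j$ cells are independent of which keys are stuck. So, given (a), Lemma 1 shows that (b) fails with probability at most $2(8/M_j)^{14}\le B_j^{-7}$. Finally, any keys left by PEEL are stuck and form a stopping set at level $j$. ∎

**Lemma 3.** *For every legal set and every key $x$, attempt $j$ fails to answer with probability $O(B_j^{-5})$. For $j\ge1$ it takes $O(B_{j-1}^3)$ time.*

**Proof.** The $j$-block of $x$ holds at most $2B_j$ keys except with probability $e^{-\Omega(B_j)}$. Fix such a set of keys. If level $j$ is not long, Lemma 2 gives the failure bound, and the time bound follows from $B_j=B_{j-1}^2$. So suppose level $j$ is long.

*The directories decode.* Two keys of the block have the same token with probability at most $(2B_j)^2M_j^{-16}\le B_j^{-6}$. A given segment receives at most $M'_j/2^{11}$ tokens in expectation. It receives more than $M'_j/16$ with probability at most $2^{-M'_j/16}\le B_j^{-7}$. Otherwise, by Lemma 1, peeling leaves $s_j$ or more of its tokens with probability at most

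$$2(4s_j/M'_j)^{7s_j}\le2B_{j-1}^{-7s_j/2}\le2B_j^{-7}.$$

The block has at most $B_j$ segments. So all of its directories decode, except with probability $O(B_j^{-6})$.

*The exploration is small.* Fix the cells of $x$ and the set of stuck keys, assuming (a). Search outward from the cells of $x$ through stuck keys, one cell at a time, and let $s=5\ell_j$. If the search finds $s$ keys other than $x$, it does so within its first $16s$ cells. At each of these cells, every undiscovered stuck key appears independently with probability at most $2/M_j$. The number found is thus dominated by a binomial variable of mean at most $s/32$. It reaches $s$ with probability at most $(e/32)^s\le B_j^{-5}$.

Suppose none of these bad events occurs and (b) holds. Then EXPLORE does not give up. After step 2, every key that touches $\mathcal C$ is either in $P$, or is stuck and has all its level-$j$ cells in $\mathcal C$. By (b), step 3 recovers the latter keys, so the attempt answers.

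As for time, EXPLORE processes $O(\ell_j)$ cells. Each yields $O(2^jB_{j-1})$ tokens, and each token costs $O(jB_{j-1})$. Since $B_{j-1}\ge L^4$, the total is $O(B_{j-1}^3)$. ∎

Putting these facts together gives our upper bound.

**Theorem 1.** *For every constant $c$ and every $1\le Q\le t^{1/8}$, there is an IBLT of $O(t)$ words with update time $O\big(\log\log(\log t/\log 2Q)\big)$. On every legal set, GET takes $O(Q)$ expected time and LISTENTRIES takes $O(t)$ time. Neither returns a wrong answer, and each fails with probability at most $t^{-c}$.*

**Proof.** By Lemma 3 and the bound $B_J\ge t^{1/4}$, the expected lookup time is

$$O\Big(B_0+\sum_{j=1}^{J}B_{j-1}^{-5}B_{j-1}^3+B_J^{-5}\,t\Big)=O(Q).$$

A lookup fails only if the backup does.

The main tables at level $j$ use $O(t/2^j)$ words, as do the syndromes. The directory tables use $O(t\ell_j)$ bits, and $\sum_j\ell_j\le L$. So the total space is $O(t)$ words.

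Each long level replaces $L/\ell_j$ by at most its square root, so there are $O(\log\log(L/\ell_0))$ long levels. They are followed by $O(1)$ short levels. They are preceded by short levels only if $\ell_0<\kappa\log L$. In that case there are $O(\log\log L)$ such levels, which is again $O(\log\log(L/\ell_0))$. ∎

## 3 A Matching Lower Bound

An *additive table* has $m$ cells, each holding an element of a finite abelian group of order at most $2^w$. A random seed assigns to each key $x$ a set $U(x)$ of at most $k$ cells. It also assigns to each pair $(x,y)$ an arbitrary increment for each cell of $U(x)$. Insertion adds these increments and deletion subtracts them. We call $k$ the *update time*.

A lookup knows the seed and may probe cells adaptively. Only its probes are counted. The original IBLT and the structure of Section 2 are both additive tables. We assume there are at least $t^3$ possible keys and at least $t$ possible values.

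The lower bound rests on the following estimate.

**Lemma 4.** *Suppose $2^{\ell_0}\ge\max(w,m/t)$, $\ \ell_{j+1}\ge2000k\ell_j$ for all $j<4k$, and $\ell_{4k}\le L$. Then for some consecutive terms $\ell=\ell_j$ and $\ell'=\ell_{j+1}$, there are a legal set $S$ and a pair $(x,y)\in S$ with the following property. With probability at least*

$$2^{-2000k^5w\ell/\ell'},$$

*GET$(x)$ does not return $y$ within $q=2^{\ell'/8}$ probes.*

The plan is to find a range of scales that the table does not use. We then bury the cells of $x$ under so many other pairs that the lookup cannot learn where those pairs are stored. Finally, we show that such a burial happens by chance with the stated probability.

We fix the seed, including any coins used by GET, until the end of the proof. The hypotheses give $k\le w\le2^{\ell_0}$. All $o(1)$ terms tend to zero with $t$, uniformly in the other parameters.

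### 3.1 Finding an Unused Scale

For a uniformly random key $x$, define

$$\lambda(c)=t\Pr[c\in U(x)],\qquad\lambda(c,c')=t\Pr[c,c'\in U(x)].$$

Let $H_j$ be the graph whose vertices are the cells with $\lambda(c)\le2^{\ell_j}$, two of them being adjacent if $\lambda(c,c')\ge2^{-\ell_j}$. Let $H_j(x)$ be the subgraph induced by $U(x)$. These graphs grow with $j$.

Consider twice the number of vertices of $H_j(x)$ minus its number of components. This integer lies in $[0,2k]$, and it increases whenever a vertex appears or two components merge. So it changes for at most $2k$ of the $4k$ steps. Hence there is a $j$ such that, for at least half of the keys, $H_j(x)$ and $H_{j+1}(x)$ have the same vertices and components. Fix this $j$, and call those keys, and all pairs with those keys, *regular*.

Call a cell *light* if $\lambda(c)\le2^\ell$ and *heavy* if $\lambda(c)>2^{\ell'}$. There are at most $kt2^{-\ell'}$ heavy cells. Every cell of a regular key is light or heavy. The components of $H_j(x)$ are the *clusters* of $x$. Cells in different clusters of a regular key satisfy $\lambda(c,c')<2^{-\ell'}$.

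For a set $T$ of cells, let $\Omega_T$ be the set of regular pairs that have $T$ as a cluster. Let $p(T)$ be the fraction of all pairs that lie in $\Omega_T$. Call $T$ *common* if $p(T)\ge2^{-5k\ell}/t$.

Since $\sum_{c'}\lambda(c,c')\le k\lambda(c)$, the graph $H_j$ has maximum degree at most $k2^{2\ell}$. A cluster is connected and has at most $k$ cells. So the number of possible clusters is at most

$$m(k^22^{2\ell}+1)^{k-1}\le t\,2^{5k\ell-4\ell}.$$

It follows that a random regular pair has only common clusters with probability $1-o(1)$.

Now let $T$ be common, and let $c'\notin T$ be a cell that is not heavy. If any pair of $\Omega_T$ uses $c'$, then $c'$ lies in another cluster of that pair. Then $\lambda(c,c')<2^{-\ell'}$ for $c\in T$, and therefore

$$\Pr_{(x,y)\in\Omega_T}[c'\in U(x)]\le\frac{2^{-\ell'}}{t\,p(T)}\le2^{5k\ell-\ell'}.\tag{1}$$

In words, knowing one cluster of a pair gives little help in finding its other light cells.

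### 3.2 Burying a Key

Set $\gamma=\ell'/(8k)$ and $R=\lceil20k^2w/\gamma\rceil$. Then $R\le161k^3w/\ell'$ and $kR\le w^4\le2^{4\ell}$. The *planted experiment* builds $S$ from three parts:

- a *background* $\Pi$, consisting of a Poisson number, with mean $t/2$, of independent uniform pairs;
- a *target* $z=(x,y)$, which is a uniform regular pair;
- for each cluster $T$ of $x$, a further $R-1$ *decoys*, drawn independently and uniformly from $\Omega_T$.

For each cluster $T$, we put the target at a uniformly random position among its decoys. This forms the *list* of $T$, which has length $R$.

Let $E$ be the event that $S$ is legal, all clusters of $x$ are common, and no light cell is used by more than $2^{6\ell}$ pairs of $S$. We claim that $\Pr[E]=1-o(1)$.

- The background has fewer than $t-w^4$ pairs with probability $1-o(1)$.
- It puts more than $2^{5\ell}$ pairs in a given light cell with probability at most $2^{-w^5}$, and there are at most $t^2$ cells.
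- A background pair has any given key with probability at most $t^{-3}$. For a decoy of a common cluster, this probability is at most $t^{-3}/p(T)\le1/t$. So all keys are distinct with probability $1-o(1)$.

**Lemma 5.** *In the planted experiment, with probability at least $1/2$, the event $E$ holds and GET$(x)$ does not return $y$ within $q$ probes.*

**Proof.** We replace the memory by a simulated memory that says little about the target. This takes four steps.

*Step 1: Setting aside noise.* Mark each regular pair of $\Pi$ independently with probability $\rho=2^{-\ell'/2}$. Let $\Pi_0$ be the unmarked part of $\Pi$. The run of GET does not depend on the marks. On $E$, each non-heavy cell is used by at most $2^{6\ell}$ regular pairs. So the probability that $E$ holds and one of the first $q$ probes reaches a non-heavy cell used by a marked pair is at most $q2^{6\ell}\rho=o(1)$.

*Step 2: The noise masks the heavy cells.* View the heavy cells together as one group $\Gamma$, so that $\log|\Gamma|\le kwt2^{-\ell'}$. Write $g(a)\in\Gamma$ for the increment of a pair $a$.

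Condition on $\Pi_0$ and on the number $N$ of marked pairs, which is at least $\rho t/8$ with probability $1-o(1)$. The marked pairs are then independent uniform regular pairs. Let $\nu_N$ be the law of the sum of their increments. Let $\tau(a)$ be the total variation distance between $\nu_N+g(a)$ and $\nu_{N+1}$.

For $N+1$ independent summands, the mutual informations between the summands and their sum add up to at most $\log|\Gamma|$. By symmetry and Pinsker's inequality, the average of $\tau$ over regular pairs is therefore

$$\bar\tau\le\sqrt{\frac{\log|\Gamma|}{N+1}}\le3\cdot2^{\ell-\ell'/4}.$$

Choose a pair $a_0$ with $\tau(a_0)\le\bar\tau$. Total variation distance is invariant under translation. So replacing one fixed summand $g(a)$ by $g(a_0)$ changes the law of the heavy cells by at most $\tau(a)+\tau(a_0)$.

Make this replacement for the target and all decoys. Given that $T$ is a cluster of $x$, the target and each decoy of $T$ have the same law. Hence the expected sum of $\tau$ over the replaced pairs is at most $kR\bar\tau$, and the total change is at most $2kR\bar\tau=o(1)$.

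Call the resulting contents of the heavy cells $Z^*$. We have shown that the joint law of $\Pi_0$, the target, the lists, and the heavy cells changes by $o(1)$ when the heavy cells are replaced by $Z^*$. Moreover, $Z^*$ depends on the target and the lists only through the number of clusters of $x$.

*Step 3: A cluster exposes few entries of its list.* We partition $\Omega_T^R$ by the method of [8]. First group the lists by their total increment to the cells of $T$. This gives at most $2^{kw}$ groups.

For a group $X$, choose a maximal set $I$ of positions such that some assignment to $I$ is shared by at least a fraction $(2^\gamma/|\Omega_T|)^{|I|}$ of $X$. The empty set qualifies, so $I$ exists. Remove the lists with that assignment from $X$ to form one part, and repeat until $X$ is empty. The *label* of a list is its part, and the positions in $I$ are *exposed*.

A label determines the total increment to $T$ and the exposed entries. By maximality, for a uniform list with a given label, any $d$ unexposed positions take any given values with probability at most

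$$(2^\gamma/|\Omega_T|)^d.\tag{2}$$

A part has at most $|\Omega_T|^{R-|I|}$ members, so $2^{\gamma|I|}\le|\Omega_T|^R/|X|$ at the time it is removed. Thus $|I|>2kw/\gamma$ only after $X$ has shrunk below a fraction $2^{-2kw}$ of $\Omega_T^R$. Summing over the groups, such parts contain at most a fraction $2^{-kw}$ of all lists.

Given that $T$ is a cluster of $x$, its list is uniform in $\Omega_T^R$ and is independent of the target's position. So the target is exposed in some list with probability at most

$$k\Big(2^{-kw}+\frac{2kw}{\gamma R}\Big)\le\frac1{10}+o(1).$$

*Step 4: The simulated memory.* In the simulated memory, heavy cells keep their contents. Every other cell $c$ receives:

- the increments of $\Pi_0$;
- the total increment of the list of $T$, if $c$ lies in a cluster $T$ of $x$;
- the increments of the exposed entries in the lists of clusters that do not contain $c$.

The simulated memory is determined by $\Pi_0$, $x$, the labels, and the heavy cells.

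Suppose the target is unexposed. Then the real and simulated memories can differ only at non-heavy cells that are used by a marked pair, or by an unexposed decoy outside its own cluster. The two runs of GET agree until such a cell is probed. So, apart from the event bounded in Step 1, the real run can return $y$ within $q$ probes only if the simulated run does one of the following within $q$ probes:

- **(A)** it returns $y$;
- **(B)** it probes a non-heavy cell that an unexposed decoy uses outside its own cluster.

By Step 2, we may bound the probabilities of these events with $Z^*$ in the heavy cells. Fix $\Pi_0$, $Z^*$, a key $x$ whose clusters are common, and the positions of the target. The simulated run is now a function of the labels alone.

Let $\pi$ be the law that the labels would have if the lists were independent and uniform. Consider a tuple $\Lambda$ of labels that leaves the target unexposed. Bayes' rule and (2) give

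$$\Pr[\Lambda\mid y]\le2^{\gamma k}\pi(\Lambda)\quad\text{for every }y.$$

Since $y$ is uniform over at least $t$ values, (A) occurs with the target unexposed with probability at most $2^{\gamma k}/t=o(1)$.

Next, fix a decoy position in the list of $T$ that $\Lambda$ also leaves unexposed. Applying (2) with $d=2$ in that list gives, for every $a\in\Omega_T$,

$$\Pr[\Lambda,\ \text{this decoy equals }a\mid y]\le2^{\gamma(k+1)}\,\pi(\Lambda)/|\Omega_T|.$$

Now use (1), with a union bound over decoys and probes. It shows that (B) occurs with the target unexposed with probability at most

$$kR\cdot q\cdot2^{\gamma(k+1)}\cdot2^{5k\ell-\ell'}\le2^{9k\ell-5\ell'/8}=o(1).$$

Altogether, $E$ holds and the lookup succeeds within $q$ probes with probability at most $1/10+o(1)$. Since $\Pr[E]=1-o(1)$, the lemma follows. ∎

### 3.3 Burials Happen by Chance

The planted experiment depends on the seed. We compare it with the *natural experiment*, which does not. There $z$ is a uniform pair and $S=\Pi+z$, with no decoys. In either experiment, let $F$ be the event that $S$ is legal and GET$(x)$ does not return $y$ within $q$ probes.

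We use the multivariate Mecke equation [13, Chapter 4]. For a nonnegative function $f$, it states that

$$\mathbb E\sum_{(a_1,\dots,a_b)}f(\Pi;a_1,\dots,a_b)=(t/2)^b\;\mathbb E\,f(\Pi+a_1+\dots+a_b;\,a_1,\dots,a_b).$$

On the left, the sum is over ordered tuples of distinct points of $\Pi$. On the right, the $a_i$ are independent uniform pairs, independent of $\Pi$.

**Proof of Lemma 4.** Fix a regular target $z$ whose clusters are common. It has $b\le kR$ decoys; let $T_i$ be the cluster of the $i$th. Let $f$ be the indicator that $a_i\in\Omega_{T_i}$ for all $i$, and that $E\cap F$ holds for its first argument together with $z$.

All members of $\Omega_{T_i}$ share a light cell. So the left side of Mecke's equation is at most $2^{6\ell b}\Pr_{\rm natural}[F\mid z]$. The right side equals

$$\prod_{i=1}^b\frac{t\,p(T_i)}2\cdot\Pr_{\rm planted}[E\cap F\mid z]\ \ge\ 2^{-(5k\ell+1)b}\Pr_{\rm planted}[E\cap F\mid z].$$

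At least half of all pairs are regular. Averaging over $z$ and applying Lemma 5 therefore gives

$$\Pr_{\rm natural}[F]\ge\tfrac14\,2^{-12k^2\ell R}\ge\tfrac14\,2^{-1932k^5w\ell/\ell'}.$$

The index $j$ depended on the seed, but some index occurs for at least a fraction $1/(4k)$ of the seeds. Since $w\ge\ell'$, the extra factor $1/(16k)$ is absorbed by raising 1932 to 2000. The natural experiment is independent of the seed, so averaging yields a fixed $S$ and $z$ as required. ∎

**Theorem 2.** *Fix $\varepsilon>0$ and let $1\le Q\le t^{1/8}$. Consider an additive table with at most $tQ$ cells whose lookups, for every legal set and key, are correct with probability at least $1-t^{-\varepsilon}$.*

*(a) If every lookup makes at most $Q$ probes in expectation, then $k=\Omega\big(\log\log(\log t/\log2Q)\big)$.*

*(b) If every lookup always makes at most $Q$ probes, and $Q$ is polylogarithmic in $t$, then $k=\Omega(\log\log t/\log\log\log t)$.*

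**Proof.** We may assume $\varepsilon\le1$. We may also assume $Q\ge w$, since raising $Q$ to $w$ changes the claimed bounds only by a constant factor. Let $D$ be a large constant depending on $\varepsilon$ and on the constant in $w=O(L)$.

For (a), put $X_j=(w/\log Q)^{4^{-j}}$ and $\ell_j=w/X_j$. Suppose that $X_{4k}\ge Dk^5$. Then $\ell_{j+1}/\ell_j=X_{j+1}^3\ge2000k$ and $\ell_{4k}\le\varepsilon L$, so Lemma 4 applies. Its exponent is

$$2000k^5w\ell/\ell'=2000k^5\ell'/X_{j+1}^2\le\ell'/20.$$

On the other hand, by Markov's inequality, a lookup errs or exceeds $q$ probes with probability at most

$$t^{-\varepsilon}+Q/q\le2^{-\ell'}+2^{\ell-\ell'/8}<2^{-\ell'/20}.$$

This is a contradiction. Hence $\log(w/\log Q)<4^{4k}\log(Dk^5)$, which gives (a).

For (b), put $\ell_j=(Dk^5)^j\log Q$. If $\ell_{4k}\le L$, then Lemma 4 applies with $q\ge Q$. It gives an error probability of at least $2^{-2000w/D}>t^{-\varepsilon}$, a contradiction. Hence $(Dk^5)^{4k}>L/\log Q$, which gives (b). ∎

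## 4 Keys with Multiple Values

We now allow any set of at most $t$ distinct pairs. The cells $U(x,y)$ of an additive table may depend on the value as well as the key. There are $V\ge t^2$ possible values.

Say that a table has *overhead* $Q$ if, for every such set and every key $x$ with $n_x$ values, a lookup returns all of those values within $Q(n_x+1)$ probes with probability at least $2/3$. Here an unused scale is easier to exploit, because a few words cannot point to many values.

**Theorem 3.** *Let $Q$ be an integer with $w\le Q\le t$. There is an additive table with overhead $O(Q)$, update time $O(\log t/\log Q)$, and $O(t\log t/\log Q)$ words. Every additive table with overhead $Q$, of any size, has update time $k>\log t/(400\log Q)$.*

**Proof.** *Upper bound.* For each $B=\min(Q^j,t)$ with $j=0,1,\dots,\lceil\log t/\log Q\rceil$, hash the keys into $\lceil t/B\rceil$ buckets. Each bucket is a plain table of width $176B$, whose cells are chosen by hashing the whole pair. A lookup peels the bucket of $x$ at each scale in turn, until one listing is complete.

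Consider the first scale with $B\ge n_x$. By Markov's inequality, the bucket holds at most $11B$ pairs with probability at least $9/10$. By Lemma 1, it is then listed with probability at least $9/10$. The cost up to this scale is $O(Q(n_x+1))$.

*Lower bound.* Suppose $Q^{400k}\le t$, so that $k\le w\le Q$. Fix $x$, and let $p_c$ be the fraction of values $y$ with $c\in U(x,y)$. For a given $n$, call a cell *wide* if $p_c>Q^2/n$, *narrow* if $p_c\le1/(Q^2n)$, and *middle* otherwise. Call a value *exceptional* if it uses a middle cell.

The middle ranges for $n=Q^{4j+2}$, with $0\le j<100k$, are disjoint. So for one such $n\le t$, a random value is exceptional with probability at most $1/100$, averaged over the seed.

Store a uniformly random set $Y$ of $n$ values under the key $x$. By Markov's inequality and averaging, there is a seed for which at least half of the sets $Y$ are returned within $2nQ$ probes and contain at most $n/10$ exceptional values. We describe each such $Y$ by three items:

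- the contents of the wide cells, which take at most $kwn/Q^2\le n$ bits, since $\sum_cp_c\le k$;
- its $a\le n/10$ exceptional values;
- for each other value that uses a probed narrow cell, the index of the first such probe and the value's rank among all values that use that cell.

These items determine the contents of each probed cell in turn. So they let us replay the lookup and recover $Y$.

The third item is a set of at most $n-a$ elements from a fixed set of size at most

$$V'=2nQ\cdot\frac{V}{Q^2n}=\frac{2V}Q.$$

Since $V'\ge n$, the number of descriptions is at most

$$2^n\sum_{a\le n/10}\frac{V^a}{a!}\,(n+1)\frac{(V')^{n-a}}{(n-a)!}\ \le\ 16^n\,\frac{V^n}{n!}\Big(\frac2Q\Big)^{0.9n}.$$

But half of the sets $Y$ number at least $\frac12\binom Vn\ge\frac12(V/2)^n/n!$. Since $Q\ge w$ is large, this exceeds the number of descriptions, a contradiction. ∎

## 5 Conclusion and Future Work

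Reliable lookups in constant expected time can be added to an IBLT in linear space, at an update cost of exactly $\Theta(\log\log\log t)$. Multiple values cost much more: with polylogarithmic overhead per value, the optimal update time is $\Theta(\log t/\log\log t)$.

Two questions remain. We have no upper bound matching Theorem 2(b) for lookups with a worst-case time guarantee. Our lower bounds also do not cover updates that read their cells before deciding what to write, and it would be interesting to know whether that ability helps.
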